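\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MV}{\mathsf{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unbounded non-rigidity of spherical circle packings]{Unbounded non-rigidity of spherical inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that inversive distances determine the packings of the round sphere by disjoint disks exactly when the triangulation is stacked. On triangulations of large treewidth, arbitrarily many inequivalent packings share their inversive distances, and they can be found arbitrarily close to a single packing. The space of non-trivial first-order deformations, however, has dimension at most one.
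\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extent to which inversive distances fail to determine a circle packing of the sphere.

\subsection{Geodesic triangulations}

Let $T$ be an oriented simplicial triangulation of $S^2$, with vertex set $V$ and edge set $E$, so that $|E|=3|V|-6$. Suppose that $y\in(\R^3)^V$ satisfies $\det(y_u,y_v,y_w)>0$ for each positively oriented face $uvw$. Extending $y$ linearly over the faces and projecting radially, we get a branched covering of the unit sphere. We call $y$ \emph{admissible} if its degree is one. This is an open condition, and it means that the points $y_v/|y_v|$ are the vertices of a geodesic triangulation of the unit sphere isomorphic to $T$.

We call $T$ \emph{stacked} if it is obtained from the boundary of a tetrahedron by repeatedly dividing a face into three at a new vertex.

\subsection{Inversive distance circle packings}

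A \emph{packing} of $T$ is a family of closed disks $D_v\subset S^2$, $v\in V$, with radii $r_v\in(0,\pi)$, whose centers $p_v$ form an admissible family. It is \emph{separated} if the disks are pairwise disjoint. If $l_{uv}$ is the spherical distance from $p_u$ to $p_v$, the \emph{inversive distance} of $D_u$ and $D_v$ is
\begin{equation}
I_{uv}=\frac{\cos r_u\cos r_v-\cos l_{uv}}{\sin r_u\sin r_v},
\end{equation}
with the sign convention of \cite{bb}; it exceeds $1$ for disjoint disks. By the inversive distances of a packing we mean the vector $(I_{uv})_{uv\in E}$. Two packings are \emph{equivalent} if a M\"obius transformation sends each disk of the first to the disk of the second with the same label. Since our packings lie on the round sphere, their discrete curvature is zero at every vertex.

Bowers and Stephenson \cite{bs} asked whether a packing of a surface is determined by its triangulation, inversive distances and discrete curvature. In Euclidean and hyperbolic geometry this was proved locally by Guo \cite{guo} and globally by Luo \cite{luo}; see also Xu \cite{xu}. In spherical geometry, Ma and Schlenker \cite{ms} obtained from Sch\"onhardt's polyhedron two inequivalent packings of the octahedron with the same inversive distances. Bowers and Bowers \cite{bb} then built many such pairs on the octahedron by inversive geometry. Rigidity does hold under convexity assumptions, by work of Bowers, Bowers and Pratt \cite{bbp} and of Bowers, Bowers and Lutz \cite{bbl}, and infinitesimal rigidity holds generically \cite{bbp2}.

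We find all triangulations on which rigidity fails, and we show that the failure is unbounded, even locally. Say that a packing has \emph{multiplicity} $m$ if $m$ is the largest integer such that each of its neighborhoods contains $m$ pairwise inequivalent packings having the same inversive distances as one another.

\vskip 3mm
\noindent{\bf Theorem \ref{main}.}
\emph{Let $T$ be a triangulation of $S^2$.
\begin{enumerate}
\item If $T$ is stacked, two separated packings of $T$ with the same inversive distances are equivalent.
\item If $T$ is not stacked, it has a separated packing of multiplicity $2$.
\item For every $m\ge2$ there is $k(m)$ such that $T$ has a separated packing of multiplicity $m$ whenever its treewidth is at least $k(m)$.
\end{enumerate}}
\vskip 3mm

Part (3) applies, for instance, to any triangulation containing a large enough hexagonal patch of the triangular lattice. Without asking the packings to be close to each other, we also give $m$ explicit ones on $3m$ vertices (Proposition \ref{tower}). The next result shows that, locally, all the non-rigidity takes place in a single direction.

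\vskip 3mm
\noindent{\bf Theorem \ref{corank}.}
\emph{The first-order deformations of a separated packing which preserve its inversive distances form, modulo infinitesimal M\"obius transformations, a space of dimension at most one. This space is zero if the geodesic triangulation of the centers is the radial projection of the boundary of a simplicial convex polytope.}
\vskip 3mm

We have not been able to decide whether a separated packing can move \emph{continuously} with fixed inversive distances. Our results show that such a motion has at most one parameter, and that it can be imitated to any finite order. Continuous motions do exist if overlaps or cone points are allowed; see the final remarks.

\section{Proof of the theorem}

We first let the radii tend to zero, and look for a singularity of the limiting problem which survives perturbation. We find one when the vertices form two small polygons near opposite poles, and we carry it to other triangulations by splitting vertices.

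\subsection{The de Sitter space and the light cone}

Give $\R\times\R^3$ the form $\langle(h,y),(h',y')\rangle=-hh'+y\cdot y'$. The disk of center $p$ and radius $r$ corresponds to the point $x=(\cos r,p)/\sin r$ of the de Sitter space $\langle x,x\rangle=1$. Then $I_{uv}=-\langle x_u,x_v\rangle$, and the M\"obius group acts as $SO^+(3,1)$.

For $y$ admissible and $\eta\geq0$ small, put
\[
x_v=\big(\sqrt{|y_v|^2-\eta},\,y_v\big),\qquad
\ell^\eta_{uv}(y)=\tfrac12\log\big(-\tfrac12\langle x_u,x_v\rangle\big)\quad(uv\in E).
\]
The map $\ell^\eta$, with values in $\R^E$, depends smoothly on $(y,\eta)$. For $\eta>0$ the vectors $x_v/\sqrt\eta$ define a packing with centers $y_v/|y_v|$, with $\sin r_v=\sqrt\eta/|y_v|$, and with $I_{uv}=2\exp(2\ell^\eta_{uv})/\eta$.

For $\eta=0$ the $x_v$ lie on the light cone, and we write $\ell=\ell^0$. This limit is the setting of vertex scaling \cite{luo04,bps}. Identifying $\R^3$ with $\C\times\R$, we use the northern and southern charts
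\[
x=e^{2s}(1+|\zeta|^2,\,2\zeta,\,1-|\zeta|^2),\qquad x=e^{2s}(1+|\omega|^2,\,2\omega,\,|\omega|^2-1).
\]
For two northern points, two southern points, or one of each, $\ell$ equals respectively
\begin{equation}\label{charts}
s+s'+\log|\zeta-\zeta'|,\qquad s+s'+\log|\omega-\omega'|,\qquad s+s'+\log|1-\zeta\bar\omega|.
\end{equation}

The M\"obius group acts locally on the configurations $y$ through the $x_v$, and preserves $\ell^\eta$. A \emph{slice} at $y$ is a submanifold of dimension $|E|$ through $y$ transverse to the orbit. The $x_v$ span $\R^4$, because the $y_v$ span $\R^3$ and satisfy a positive linear relation. Hence a Lorentz transformation relating two configurations close to $y$ is close to the identity. It follows that every configuration close to $y$ is equivalent to exactly one nearby point of a given slice.

Let $m\ge2$. A smooth map between manifolds of equal dimension has an \emph{$m$-fold point} at $q$ if, in suitable local coordinates, it reads $(t,a)\mapsto(F(t,a),a)$ with $t\in\R$, where
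\begin{gather*}
\partial_tF(q)=\dots=\partial_t^{m-1}F(q)=0,\qquad \partial_t^mF(q)\neq0,\\
(\partial_tF,\dots,\partial_t^{m-1}F)\ \text{ is a submersion at } q.
\end{gather*}
These are Morin's singularities \cite{morin}. We need two standard properties.

\begin{lemma}\label{morin}
Let $\Psi_\eps$ be a smooth family of maps such that $\Psi_0$ has an $m$-fold point at $q$.
\begin{enumerate}
\item For small $\eps$, the map $\Psi_\eps$ has an $m$-fold point $q_\eps$, and $q_\eps\to q$.
\item Every neighborhood of $q$ contains $m$ points with the same image under $\Psi_0$, and some neighborhood does not contain $m+1$ such points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $t$ and the last components of $\Psi_\eps$ as source coordinates. Then $\Psi_\eps=(F_\eps,a)$, the implicit function theorem gives a common zero of $\partial_tF_\eps,\dots,\partial_t^{m-1}F_\eps$ near $q$, and the remaining conditions are open.

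(2) Let $\Delta_\delta F(t,a)=(F(t+\delta,a)-F(t,a))/\delta$. The functions $\Delta_\delta^jF$, $1\le j<m$, extend smoothly to $\delta=0$ as $\partial^j_tF$. For small $\delta\ne0$ they therefore have a common zero $(t,a)$ near $q$, and the points $(t+j\delta,a)$, $0\le j<m$, have the same image. The upper bound follows from Rolle's theorem.
\end{proof}

Call $T$ \emph{$m$-singular} if there are an admissible $y$ and a slice $S$ at $y$ such that $\ell|_S$ has an $m$-fold point at $y$. Applying a reflection shows that this does not depend on the orientation of $T$.

\begin{lemma}\label{inflate}
An $m$-singular triangulation has a separated packing of multiplicity $m$.
\end{lemma}

\begin{proof}
For small $\eta>0$, the map $\ell^\eta|_S$ has an $m$-fold point $y^\eta$ close to $y$. This point is admissible, and $S$ is still a slice there. The corresponding packing is separated, since its radii tend to zero with $\eta$ while its centers tend to distinct points. Its multiplicity is $m$ by Lemma \ref{morin}(2).
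\end{proof}

\subsection{Two small polygons}

Let $z=(z_1,\dots,z_n)$ and $w=(w_1,\dots,w_n)$ be simple counterclockwise polygons in $\C$, with straight angles allowed and indices taken modulo $n$. Call them \emph{compatible} if the cyclic sequence
\begin{equation}\label{sum}
z_1+w_1,\ z_2+w_1,\ z_2+w_2,\ \dots,\ z_n+w_n,\ z_1+w_n
\end{equation}
turns once around $0$, its argument increasing at each step by an angle in $(0,\pi)$. Put
\[
c(z,w)=\sum_j(z_{j+1}-z_j)\bar w_j .
\]
This quantity is unchanged when either polygon is translated. A set of \emph{tips} is a set $J\subset\{3,\dots,n-1\}$, without consecutive elements, such that $z_k$ is the midpoint of $z_{k-1}z_{k+1}$ for $k\in J$. For $k\in J$ put
\[
\tau_k=\tfrac12(z_{k+1}-z_{k-1}),\qquad \gamma_k=\tau_k(\bar w_k-\bar w_{k-1}).
\]

From these data we build a triangulation $T$ of $S^2$. Triangulate the polygon $(z_j)_{j\notin J}$ by diagonals into non-degenerate triangles, and add the \emph{ears} $z_{k-1}z_kz_{k+1}$, $k\in J$. Triangulate $w$ by diagonals in the same way, and reverse its orientation. Finally join the two disks by the \emph{band} of triangles $z_jw_jz_{j+1}$ and $w_jw_{j+1}z_{j+1}$.

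Below, $O(\eps^j)$ denotes $\eps^j$ times a smooth function of all the variables, including $\eps$.

\begin{lemma}\label{normal}
Let $(z,w)$ be compatible, with tips $J$, and choose real numbers $b_k^0>-\Re\gamma_k$, $k\in J$. For small $\eps>0$ there is a slice for $T$, consisting of admissible configurations, on which $\ell$ reads $(\phi,a)\mapsto(F(\phi,a,\eps),a)$ in suitable coordinates. Here $a=(L,A,B)$, the point $(\phi,a)$ ranges over a neighborhood of a point $(0,a^0)$ independent of $\eps$, and
\begin{equation}\label{F}
F=\Re\big(C(L)e^{i\phi}\big)+\frac{2\eps}3\,\frac{\partial}{\partial\phi}\sum_{k\in J}\Big(b_k+\Re\big(\Gamma_k(L)e^{i\phi}\big)\Big)^{3/2}+O(\eps^2).
\end{equation}
The map $(A,B)\mapsto(b_k)_{k\in J}$ is linear and onto. At $a^0$ we have $C=c(z,w)$, $\Gamma_k=\gamma_k$ and $b_k=b_k^0$.
\end{lemma}

\begin{proof}
\emph{The slice.} Let the $z_j$, $j\notin J$, and all the $w_j$ vary near their given values. Place the tips at
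\[
z_k=\tfrac12(z_{k-1}+z_{k+1})+(\eps^2\xi_k-i\eps\beta_k)\tau_k,
\]
with $\xi_k$ near $0$ and $\beta_k$ near $(b_k^0+\Re\gamma_k)^{1/2}$. Define $y$ by $\zeta=\eps z_j$ and $\omega=\eps w_j$ in the two charts, and by $s_v=\eps^2\nu_v$ with $\nu_v$ near $0$. For $\eps>0$ these variables are coordinates on an open subset of $(\R^3)^V$.

Keep $z_1$, $w_1$ and $\arg(w_2-w_1)$ fixed, and put $\nu_{w_1}=0$. These six conditions define a slice at each of its points. Indeed, an infinitesimal M\"obius transformation preserving $z_1$, $w_1$ and $\nu_{w_1}$ is a rotation, given in the variable $w$ by
\[
i\lambda(w-w_1)\frac{1-\eps^2\bar z_1w}{1-\eps^2\bar z_1w_1},\qquad\lambda\in\R,
\]
and it changes $\arg(w_2-w_1)$ at the rate $\lambda(1+O(\eps^2))$.

\emph{Admissibility.} Up to positive factors, the vectors $y_v$ are $(2\eps z_j,1+O(\eps^2))$ and $(2\eps w_j,-1+O(\eps^2))$. The determinant of a face in one of the polygons is thus $8\eps^2(\mathcal A+O(\eps^2))$, where $\mathcal A$ is the area of the planar triangle, counted positively when it is counterclockwise. For an ear, $\mathcal A=\eps\beta_k|\tau_k|^2$. The determinant of a band triangle is $4\eps^2(\Im(\bar PP')+O(\eps^2))$, where $P,P'$ are the corresponding consecutive terms of \eqref{sum}. So all the determinants are positive for small $\eps$. Only band triangles meet the equator, and the band edges cross it in directions tending to those of \eqref{sum}. Hence the degree is one.

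\emph{The coordinates.} We make an invertible affine change of coordinates in $\R^E$, and compute with \eqref{charts}. For an edge $e$ of either triangulated polygon which does not end at a tip, of planar length $|e|$, put
\[
L_e=\ell_e-\log\eps=\log|e|+O(\eps^2).
\]
For $k\in J$ we have $|z_k-z_{k\mp1}|=|\tau_k|\,|1\pm(\eps^2\xi_k-i\eps\beta_k)|$. Put
\begin{align*}
A_k^\pm&=\eps^{-2}(\ell_{z_kz_{k\mp1}}-\ell_{z_{k-1}z_{k+1}}+\log2)\\
&=\nu_{z_k}-\nu_{z_{k\pm1}}\pm\xi_k+\tfrac12\beta_k^2+O(\eps^2).
\end{align*}
For every band edge $z_jw_h$ other than $z_1w_n$, put
\[
B_{z_jw_h}=\eps^{-2}\ell_{z_jw_h}=\nu_{z_j}+\nu_{w_h}-\Re(z_j\bar w_h)+O(\eps^2).
\]
The last coordinate is the alternating sum over the band, in which the $\nu_v$ cancel:
\[
F=\eps^{-2}\sum_j(\ell_{z_jw_j}-\ell_{z_{j+1}w_j})=\Re c(z,w)+O(\eps^2).
\]

Let $\phi$ be the deviation of $\arg(z_2-z_1)$ from its initial value. At $\eps=0$ the functions $(\phi,L,A,B)$ are local coordinates on the slice. Indeed, $L$ determines both polygons up to rigid motions, which are fixed by $\phi$ and the slice conditions. Then $B$ determines $\nu$, since the edges involved form a path through all vertices. Finally $A$ determines $\xi_k$ and $\beta_k>0$. Each step is smooth. So these functions are also coordinates for small $\eps$, on a neighborhood of fixed size.

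\emph{The expansion.} Let $C(L)$ and $\Gamma_k(L)$ be the values of $c$ and $\gamma_k$ when $\eps=\phi=0$. Changing $\phi$ rotates the polygon $z$, and multiplies both by $e^{i\phi}$. For fixed $(\phi,a)$, the vertices other than the tips depend on $\eps$ only at order $\eps^2$. The coefficient of $z_k$ in $c$ is $\bar w_{k-1}-\bar w_k$, so
\[
c=C(L)e^{i\phi}+i\eps\sum_{k\in J}\beta_k\Gamma_k(L)e^{i\phi}+O(\eps^2).
\]
It remains to find $\beta_k$ at $\eps=0$. There we have
\begin{align*}
\beta_k^2&=A_k^++A_k^-+(\nu_{z_{k+1}}-\nu_{z_k})-(\nu_{z_k}-\nu_{z_{k-1}}),\\
\nu_{z_{k+1}}-\nu_{z_k}&=B_{z_{k+1}w_k}-B_{z_kw_k}+\Re(\tau_k\bar w_k),\\
\nu_{z_k}-\nu_{z_{k-1}}&=B_{z_kw_{k-1}}-B_{z_{k-1}w_{k-1}}+\Re(\tau_k\bar w_{k-1}).
\end{align*}
Hence $\beta_k^2=b_k+\Re(\Gamma_k(L)e^{i\phi})$, where $b_k$ is $A_k^++A_k^-$ plus a linear function of $B$. Taking the real part of $c$ gives \eqref{F}.
\end{proof}

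For the octahedron the first term of \eqref{F} is enough. To get higher multiplicities we make this term vanish and control the second one. This is the purpose of the next two lemmas.

\begin{lemma}\label{jets}
For every $m\geq2$ there are $\alpha_1,\dots,\alpha_N\in(-\pi,\pi)$ and $b^*\in(1,\infty)^N$ such that
\[
H(\phi,b)=\sum_{k=1}^N\big(b_k+\cos(\phi+\alpha_k)\big)^{3/2}
\]
has the following properties at $(0,b^*)$: the derivatives $\partial_\phi^2H,\dots,\partial_\phi^mH$ vanish, they form a submersion as functions of $b$, and $\partial_\phi^{m+1}H\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of real trigonometric polynomials of degree at most $m$. For small $s\in\mathcal P$, let $\Theta(s)\in\R^m$ consist of the derivatives of orders $2,\dots,m+1$ at $\phi=0$ of
\begin{equation}\label{integral}
\int_{-\pi}^{\pi}\big(2+s(\alpha)+\cos(\phi+\alpha)\big)^{3/2}\,d\alpha.
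\end{equation}
For $s=0$ the integral is constant, so $\Theta(0)=0$. Its differential at $s=0$ is the operator
\[
s\longmapsto\tfrac32\int_{-\pi}^\pi s(\alpha)\sqrt{2+\cos(\phi+\alpha)}\,d\alpha .
\]
No Fourier coefficient of $\sqrt{2+\cos\alpha}$ vanishes. Indeed, its translate $\sqrt{2-\cos\alpha}$ has positive mean and equals $\sqrt2-\sum_{j\ge1}c_j\cos^j\alpha$ with all $c_j>0$, so its other coefficients are negative. The operator is therefore an automorphism of $\mathcal P$. A non-zero element of $\mathcal P$ has at most $2m$ zeros per period, counted with multiplicity, so the derivatives of orders $0,\dots,2m$ at $0$ are coordinates on $\mathcal P$. Thus $\Theta$ is a submersion at $0$.

Now replace \eqref{integral} by its Riemann sum at the points $\alpha_k=-\pi+(2k-1)\pi/N$. This sum is $(2\pi/N)H(\phi,b)$ with $b_k=2+s(\alpha_k)$. The resulting maps $\Theta_N$ converge to $\Theta$ in $C^1$ on a small ball about $0$. For large $N$, the map $\Theta_N$ is a submersion on this ball and its image contains a neighborhood of $0$. Choose $s$ with $\Theta_N(s)=(0,\dots,0,t)$, $t\neq0$.
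\end{proof}

\begin{lemma}\label{polygons}
Given $\alpha_1,\dots,\alpha_N\in(-\pi,\pi)$, there are compatible polygons with $c(z,w)=0$ and with $N$ tips, at which $\gamma$ takes the values $\rho e^{i\alpha_1},\dots,\rho e^{i\alpha_N}$ for some $\rho>0$.
\end{lemma}

\begin{proof}
Let $f=1+\frac12\sin16\theta$ and $g=1+\frac12\cos16\theta$, and consider the closed curves
\[
Z(\theta)=(f+i)e^{i\theta},\qquad W(\theta)=(g-i)e^{i\theta}.
\]
They are simple, because $(t,\theta)\mapsto(t\pm i)e^{i\theta}$ is injective on $(0,\infty)\times\R/2\pi\mathbb Z$, and they wind once counterclockwise around $0$. We have
\begin{equation}\label{left}
Z+W=(f+g)e^{i\theta},\qquad \Im(Z'e^{-i\theta})=f>0,\qquad\Im(W'e^{-i\theta})=g>0.
\end{equation}
Moreover $\bar WZ'=gf'-g-f+i(fg+f'-1)$. The mean of $gf'$ is $2$, and $f$, $g$, $fg$ have mean $1$. So $\int_0^{2\pi}\bar WZ'\,d\theta=0$.

Put $\theta_j=2\pi j/n$, $z_j=Z(\theta_j)+\lambda e^{i\theta_j}$ and $w_j=W(\theta_j)$. Then $c(z,w)=c_n+\lambda d_n$, where $c_n\to0$ and $d_n\to2\pi i(1+i)$. So $c(z,w)=0$ for some $\lambda=\lambda_n\to0$. Fix $n$ large. The two polygons are then simple, and they are compatible by \eqref{left}. Also, with $P=z_3+w_3$, the two oriented sides at $z_3$ and the two at $w_3$ point into the half-plane $\mathsf H=\{d:\Im(d/P)>0\}$.

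The unit vectors $d_k^\pm=i(P/|P|)e^{\pm i\alpha_k/2}$ lie in $\mathsf H$. For small $\delta>0$, insert after $z_3$ the $2N$ vertices reached by the successive steps
\[
\delta d_1^+,\ \delta d_1^+,\ \dots,\ \delta d_N^+,\ \delta d_N^+,
\]
and join the last of them to the old vertex $z_4$. Do the same after $w_3$ with the $d_k^-$. The polygons remain simple, since the modified arcs are strictly monotone for $\Im(\cdot/P)$. They remain compatible, since the new steps of \eqref{sum} start near $P$ and point into $\mathsf H$. The new indices $4,6,\dots,2N+2$ are tips, with $\gamma=\delta^2e^{i\alpha_k}$. The value of $c$ is now $O(\delta)$. Its coefficient with respect to $z_1$ is non-zero and independent of $\delta$, so moving $z_1$ by $O(\delta)$ restores $c=0$ and preserves the other properties.
\end{proof}

\begin{proposition}\label{seed}
The octahedron is $2$-singular. For every $m\ge2$ there is an $m$-singular triangulation $T_m$.
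\end{proposition}

\begin{proof}
For the octahedron take $n=3$, $J=\emptyset$, and
\[
z_j=(1+i)e^{2\pi ij/3},\qquad w_j=(1-i)e^{(2j+1)\pi i/3}.
\]
The argument in \eqref{sum} increases by $\pi/3$ at each step, and $c(z,w)=-6\sqrt3$. So $F(\phi,a^0,0)=-6\sqrt3\cos\phi$, which gives a $2$-fold point at $\eps=0$. By Lemma \ref{morin}(1), there is one for small $\eps>0$.

For general $m$, take $\alpha_k$ and $b^*$ from Lemma \ref{jets}, the polygons from Lemma \ref{polygons}, and $b^0=\rho b^*$ in Lemma \ref{normal}. Keep $L$ at its initial value, so that $C(L)=0$. Then
\[
\eps^{-1}F=\tfrac23\rho^{3/2}\,\partial_\phi H(\phi,b/\rho)+O(\eps)
\]
is smooth in $(\phi,A,B,\eps)$. By Lemma \ref{jets} and the implicit function theorem, for small $\eps>0$ there is a point $(\phi,A,B)$ near the initial one where $\partial_\phi F,\dots,\partial_\phi^{m-1}F$ vanish and form a submersion, and where $\partial_\phi^mF\neq0$. They still form a submersion when $L$ is allowed to vary. This is an $m$-fold point of $\ell$ on the slice.
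\end{proof}

\subsection{Splitting a vertex}

Suppose that $T$ is not the tetrahedron. An edge is \emph{contractible} if the only $3$-cycles containing it are the boundaries of its two faces. Contracting such an edge gives a simplicial triangulation. We say that $T$ \emph{contracts to} $T'$ if a sequence of such contractions, possibly empty, leads from $T$ to $T'$.

\begin{lemma}\label{split}
If $T$ contracts to an $m$-singular triangulation $T'$, then $T$ is $m$-singular.
\end{lemma}

\begin{proof}
We may assume that $T'$ is obtained by contracting one edge $vv'$ to $v$. Let $vv'u_1$ and $v'vu_2$ be the positively oriented faces containing this edge. Let $y$ and $S'$ be a configuration and a slice showing that $T'$ is $m$-singular, rotated so that $\zeta_v=0$ at $y$. The neighbors of $v$ lie in the northern chart, and $\zeta_{u_1}$, $\zeta_{u_2}$ are not on the same ray from $0$. So there is $d_0\in\C$ with
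\begin{equation}\label{direction}
\Im(\bar d_0\zeta_{u_1})>0>\Im(\bar d_0\zeta_{u_2}).
\end{equation}
Let the old vertices vary in $S'$ near $y$, and put
\[
\zeta_{v'}=\zeta_v+\eps d,\qquad s_{v'}=s_v+\eps\nu,
\]
with $(d,\nu)$ near $(d_0,0)$. For small $\eps>0$ this is a slice for $T$. Its points are admissible: the two new faces have positive determinants by \eqref{direction}, while the other determinants and the degree are controlled by continuity.

As coordinates on $\R^E$, use the $\ell_e$ with $e\ne vv',v'u_1,v'u_2$, together with
\[
\ell_{vv'}-\log\eps,\qquad \eps^{-1}(\ell_{v'u_j}-\ell_{vu_j})\quad(j=1,2).
\]
All of them extend smoothly to $\eps=0$. There the first group becomes the map $\ell|_{S'}$ of $T'$, and the last three become
\[
2s_v+\log|d|,\qquad \nu+\Re\frac{d}{\zeta_v-\zeta_{u_j}}\quad(j=1,2).
\]
Their Jacobian with respect to $(d,\nu)$ at the initial point is a non-zero multiple of $\Im(d_0/\zeta_{u_1}-d_0/\zeta_{u_2})$, which is non-zero by \eqref{direction}. So at $\eps=0$ our map is, in suitable coordinates, the product of $\ell|_{S'}$ with the identity of $\R^3$. It has an $m$-fold point, and Lemma \ref{morin}(1) applies.
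\end{proof}

The following facts are classical; the argument for (1) is the one used in \cite{schnyder}. A $3$-cycle which does not bound a face cuts $T$ into two disks. Closing each with a triangle gives two smaller triangulations, the \emph{pieces} of $T$.

\begin{lemma}\label{comb}
\begin{enumerate}
\item A triangulation with a non-facial $3$-cycle contracts to each of its two pieces.
\item A triangulation which is not stacked contracts to the octahedron.
\item If the graph of a triangulation $T'$ is a minor of the graph of $T$, then $T$ contracts to $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u$ be a vertex of the cycle, and let $v_0,\dots,v_k$ be its neighbors, in order, in the disk to be removed. Then $k\ge2$, and $v_0v_k$ is an edge. Choose an edge $v_hv_j$ with $j-h\ge2$ minimal. By planarity and minimality, the only common neighbors of $u$ and $v_{h+1}$ are $v_h$ and $v_{h+2}$. Contract $uv_{h+1}$, and repeat until the disk has no interior vertex.

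(2) We use induction. Stacked triangulations are those obtained by gluing tetrahedra along faces in a tree-like way. So if $T$ has a non-facial $3$-cycle, one of the pieces is not stacked, and (1) applies. Otherwise all edges are contractible and all degrees are at least $4$. If all degrees equal $4$, then $T$ is the octahedron. If not, contract an edge opposite to a vertex of degree at least $5$ in some face. The result has at most one vertex of degree $3$. It is not stacked, since a stacked triangulation has at least two.

(3) We use induction again. If the numbers of vertices agree, the graphs are isomorphic, and hence so are the triangulations, the graphs being $3$-connected. Otherwise $T'$ is a minor of the graph $T/e$ for some edge $e$. If $e$ is contractible we are done. If not, $e$ lies on a non-facial $3$-cycle, with pieces $T^1$ and $T^2$. The graph $T/e$ is the union of $T^1/e$ and $T^2/e$ along a single edge. Its $3$-connected minor $T'$ is therefore a minor of one of them, hence of $T^1$ or $T^2$, and (1) applies.
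\end{proof}

\subsection{Stacked triangulations and conclusion}

\begin{lemma}\label{sign}
Let $v_0,\dots,v_3$ be pairwise adjacent vertices of $T$. The determinant of the de Sitter vectors $x_{v_0},\dots,x_{v_3}$ is non-zero, and has the same sign, for all separated packings of $T$.
\end{lemma}

\begin{proof}
We write $j$ for $v_j$. The six edges cut the sphere into four regions. Number the vertices so that their oriented boundaries are $123$, $032$, $013$ and $021$; this numbering depends only on $T$. Let $\lambda_0,\dots,\lambda_3$ be the determinants of the corresponding triples of centers. Then $\sum\lambda_jp_j=0$, and $\det(x_0,\dots,x_3)$ is a positive multiple of $\sum\lambda_j\cos r_j$.

At least three of the regions have area less than $2\pi$. These are convex triangles, so their determinants are positive; say $\lambda_j>0$ for $j\ne h$. Take $q\in\partial D_h$. Then $q\cdot p_h=\cos r_h$, and $q\cdot p_j<\cos r_j$ for $j\ne h$. Hence
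\[
\sum_j\lambda_j\cos r_j=\sum_j\lambda_j(\cos r_j-q\cdot p_j)>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a triangulation of $S^2$.
\begin{enumerate}
\item If $T$ is stacked, two separated packings of $T$ with the same inversive distances are equivalent.
\item If $T$ is not stacked, it has a separated packing of multiplicity $2$.
\item For every $m\ge2$ there is $k(m)$ such that $T$ has a separated packing of multiplicity $m$ whenever its treewidth is at least $k(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(x_v)$ and $(x'_v)$ be the two packings. On the initial tetrahedron they have the same Gram matrix and, by Lemma \ref{sign}, the same non-zero determinant. So some $g\in SO(3,1)$ sends $x_v$ to $x'_v$ for these four vertices. For disjoint disks, $x_u+x_v$ is time-like with positive first coordinate $\cot r_u+\cot r_v$. Thus $g\in SO^+(3,1)$.

Each later vertex $v$ is adjacent to three pairwise adjacent earlier vertices. Their vectors span a non-degenerate hyperplane, since the three inversive distances exceed $1$. By induction, $gx_v$ and $x'_v$ are unit vectors with the same orthogonal projection on the hyperplane of the second packing. By Lemma \ref{sign} they lie on the same side of it, so $gx_v=x'_v$.

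(2) By Lemma \ref{comb}(2), Proposition \ref{seed} and Lemma \ref{split}, $T$ is $2$-singular. Apply Lemma \ref{inflate}.

(3) Robertson and Seymour \cite{rs} proved that any given planar graph is a minor of every graph of sufficiently large treewidth. So for a suitable $k(m)$, the graph of $T$ has that of $T_m$ as a minor. By Lemmas \ref{comb}(3) and \ref{split}, $T$ is $m$-singular. Apply Lemma \ref{inflate} again.
\end{proof}

\begin{corollary}
For every $m$ there is a star-shaped hyperideal polyhedron with triangular faces, every neighborhood of which contains $m$ hyperideal polyhedra with the same combinatorics and edge lengths, no two of them related by an isometry respecting the labels.
\end{corollary}

\begin{proof}
The packings constructed above have radii less than $\pi/2$. In the Klein model, the points $p_v/\cos r_v$ lie outside the ball and span a polyhedron which is star-shaped about the origin. Its edges meet the ball because the disks are disjoint, and their lengths are $\operatorname{arccosh}I_{uv}$. Distinct nearby points of a slice are not related by any Lorentz transformation.
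\end{proof}

\subsection{An explicit example}

The next construction stacks twisted octahedra of the kind used in \cite{ms,bb}. Any one layer may be switched, provided that the center of the ball is moved into that layer.

\begin{proposition}\label{tower}
For every $m\geq2$ there is a triangulation with $3m$ vertices having $m$ pairwise inequivalent separated packings with the same inversive distances.
\end{proposition}

\begin{proof}
The vertices are $(k,j)$, with $1\le k\le m$ and $j\in\mathbb Z/3$. The faces are the two triangles $k=1$ and $k=m$, and for $k<m$ the triangles
\[
(k,j)\,(k+1,j)\,(k,j+1),\qquad (k+1,j)\,(k+1,j+1)\,(k,j+1).
\]
Choose $h\in\{1,\dots,m-1\}$ and signs $\sigma_1,\dots,\sigma_{m-1}$ with $\sigma_k=1$ for $k\ne h$. There are $m$ such sign vectors. Define $d_k>0$ and $\chi_k\in(0,\pi)$ by $\cosh d_k=4+\sigma_k/4$ and $\cos\chi_k=\sigma_k/4$. Put
\[
x_{k,j}=\big(\cosh s_k,\ \sqrt2\,e^{i(\psi_k+2\pi j/3)},\ \sinh s_k\big),
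\]
where $s_h=d_h/2$, $s_{k+1}=s_k-d_k$, $\psi_1=0$ and $\psi_{k+1}=\psi_k+\chi_k+\pi/3$.

These vectors define disks of radii less than $\pi/2$. The inversive distances are $2$ within a level, and on the other edges they are
\[
\cosh d_k-2\cos(\chi_k\pm\pi/3)=4\pm\tfrac34\sqrt5,
\]
whatever the signs $\sigma_k$. Any two disks on different levels have inversive distance at least $\frac{15}4-2>1$. So the disks are pairwise disjoint.

With $t=\sinh s_k$ and $t'=\sinh s_{k+1}$, the determinants of the two kinds of faces above are positive multiples of $\sigma_kt-2t'$ and $2t-\sigma_kt'$. For $k=h$ they are positive because $t'=-t<0$. For $k<h$ we have $t>2t'>0$, and for $k>h$ we have $t'<2t<0$, because $e^{d_k}>2$; so they are positive again. The two end faces are positively oriented since $s_1>0>s_m$. The longitudes of the vertices of any other face lie in an arc of length $\chi_k+\pi/3<\pi$. So the north pole is covered only once, and the centers are admissible.

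Finally, the inversive distances from $(k,0)$ to the three disks of level $k+1$ add up to $3\cosh d_k$. Hence the equivalence class determines the signs.
\end{proof}

\section{First-order deformations}

Mixed volumes were used by Bobenko and Izmestiev \cite{bi} to prove the infinitesimal rigidity of convex polytopes, and Izmestiev and Schlenker \cite{is} obtained related signature results for polyhedra with vertices in convex position. Our polyhedra need not be convex. The point is that disjointness of the disks provides a convex body which can take their place.

We extend the mixed volume $\MV(\cdot,\cdot,\cdot)$ in $\R^3$ multilinearly to differences of support functions, and write $h_Q$ for the support function of $Q$. We use the following equality case of the Alexandrov--Fenchel inequality \cite[Theorem 7.6.8]{schneider}. \emph{Let $M,Q,Q'$ be convex bodies with interior points, where $M$ has a unique supporting plane at each boundary point. If $\MV(M,Q,Q')^2=\MV(M,Q,Q)\MV(M,Q',Q')$, then $Q$ and $Q'$ are homothetic.}

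\begin{theorem}\label{corank}
The first-order deformations of a separated packing which preserve its inversive distances form, modulo infinitesimal M\"obius transformations, a space of dimension at most one. This space is zero if the geodesic triangulation of the centers is the radial projection of the boundary of a simplicial convex polytope.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the space of continuous functions on $\R^3$ which are linear on the cone over each triangle of the geodesic triangulation. For $f\in\mathcal W$, let $U_\Delta$ be its gradient on the face $\Delta$. If $\Delta$ and $\Delta'$ are the faces to the left and right of the edge $uv$, define $\kappa_{uv}(f)$ by
\[
U_\Delta-U_{\Delta'}=\kappa_{uv}(f)\,p_u\times p_v .
\]

Choose a simple polytope $Q$ whose normal fan refines the triangulation; a small generic parallel displacement of the facets of the zonotope generated by the vectors $p_u\times p_v$ gives one. For $f\in\mathcal W$ and small $t$, the function $h_Q+tf$ is a support function. For $f,g\in\mathcal W$ and any difference of support functions $\varphi$, we have
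\begin{equation}\label{mixed}
\MV(\varphi,f,g)=\frac16\sum_{u\in V}\varphi(p_u)\sum_{v:\,uv\in E}\kappa_{uv}(f)\big(g(p_v)-g(p_u)\cos l_{uv}\big).
\end{equation}
Indeed, on the normal fan of $Q$ this is the usual formula for mixed volumes in terms of the mixed areas of the facets \cite[Section 5.1]{schneider}. The term of an edge is the signed length $\kappa_{uv}(f)\sin l_{uv}$ times the derivative of $g$ along that edge. For $f,g\in\mathcal W$, the new edges of the refinement contribute nothing, and the two terms at a new vertex inside an old edge cancel. This leaves \eqref{mixed}.

Let $h\in\mathcal W$ have the values $h_v=\cos r_v$ at the $p_v$. For small $\delta>0$, the disks $\{q\in S^2:q\cdot p_v\ge h_v-\delta\}$ are still pairwise disjoint. The convex hull of their boundary circles therefore has support number $h_v-\delta$ in the direction $p_v$. Its Minkowski sum with the ball of radius $\delta$ is a convex body $M$, with a unique supporting plane at each boundary point, such that $h_M(p_v)=h_v$ for all $v$.

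Now let $(\dot x_v)$ be a first-order deformation preserving the inversive distances. On each face $\Delta$ the three vectors $x_v$ are independent, so there is a unique $\Omega_\Delta\in\mathfrak{so}(3,1)$ with $\dot x_v=\Omega_\Delta x_v$ at its vertices. Write
\[
\Omega_\Delta(t,p)=(U_\Delta\cdot p,\ tU_\Delta+R_\Delta\times p).
\]
For the two faces along $uv$, the map $\Omega_\Delta-\Omega_{\Delta'}$ kills $(h_u,p_u)$ and $(h_v,p_v)$. It follows that the $U_\Delta$ are the gradients of a function $f\in\mathcal W$, depending linearly on the deformation, and that
\[
R_\Delta-R_{\Delta'}=\kappa_{uv}(f)(h_up_v-h_vp_u).
\]
In particular the deformation is trivial if $f$ is linear. Summing the last identity around $u$ and taking the scalar product with $p_u$, we get
\[
\sum_{v:\,uv\in E}\kappa_{uv}(f)(h_v-h_u\cos l_{uv})=0.
\]
By \eqref{mixed} and the symmetry of mixed volumes, for every $g\in\mathcal W$,
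\begin{equation}\label{null}
\MV(M,f,g)=\MV(h,f,g)=\MV(g,f,h)=0.
\end{equation}

Suppose in addition that $\MV(M,f,Q)=0$. For small $t\neq0$, let $Q'$ have support function $h_Q+tf$. By \eqref{null} with $g=f$,
\[
\MV(M,Q,Q)=\MV(M,Q,Q')=\MV(M,Q',Q')>0.
\]
So $Q'$ is homothetic to $Q$, with ratio one, and $f$ is linear. Thus a single linear condition forces the deformation to be trivial, which proves the first assertion.

Under the hypothesis of the second assertion, we can take for $Q$ the polar of the given polytope. Then $h_Q\in\mathcal W$, and the condition $\MV(M,f,Q)=0$ follows from \eqref{null}.
\end{proof}

\begin{remark}
By Theorem \ref{corank}, on an analytic slice at a separated packing the inversive distance map always has the form $(t,a)\mapsto(F(t,a),a)$ with $F$ analytic. The nearby classes with the same inversive distances as the given packing therefore form a point or an arc. In the examples of Theorem \ref{main}(3), the curve $a=\mathrm{const}$ is a non-trivial deformation which changes the inversive distances only at order $t^m$. So no test of bounded order can exclude arcs for all triangulations. Whether an arc actually occurs is the question that we leave open.
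\end{remark}

\begin{remark}
Continuous families are easy to obtain if disks may overlap, even with all $I_{uv}\ge0$. Take the northern and southern hemispheres, and $n\geq4$ small disjoint disks evenly spaced along the equator. This is a packing of the bipyramid, with $I=0$ on the edges at the poles. The small disks have $2n$ parameters if their centers stay on the equator. They are subject to $n$ equations, and the stabilizer of the hemispheres has dimension $3$. So some inversive distance vector is shared by a family of classes of dimension at least $n-3$. In particular, Theorem \ref{corank} fails for general packings.
\end{remark}

\begin{remark}
Continuous families also exist with all $I_{uv}>1$ if cone points are allowed. Take two copies of a separated packing, slit both along an edge $uv$, and glue them crosswise. Move the second copy by the one-parameter M\"obius group fixing $D_u$ and $D_v$. For small motions the inversive distances and the cone angles do not change, while the relative position of the two faces meeting across the slit does. Passing to the double cover branched at one further vertex of each copy makes the triangulation simplicial.
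\end{remark}

\end{document}
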